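\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage{theorem}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theorembodyfont{\rm}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rn}{\mathcal{R}_n}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\begin{flushright}$\square$\end{flushright}}

\begin{document}
\title{From binary forms and splines to modular forms:\\ Zagier's sums in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zagier's sums of powers of quadratic polynomials are constant in small weight and give Eichler integrals of cusp forms in general. Bengoechea observed that their obvious analogue for quartics diverges, and left open whether a correct one exists. We construct it in every degree. The power of a quadratic polynomial is replaced by the B-spline whose knots are the roots of a real-rooted form, and the sum is computed from the continued fractions of the variable and of the roots. We determine all piecewise polynomial functions with irrational breakpoints for which such a sum converges absolutely. With two breakpoints, Zagier's are the only ones. We also prove that every cusp form of weight $n$ for the modular group is obtained from a single real form of degree $n$.
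\end{abstract}

\section{Introduction}

Zagier \cite{Z99} found a very elementary way to produce periods of modular forms. Fix a real number $x$ and add up the powers of $Q(x)$, where $Q$ runs over the integral quadratic polynomials of a given discriminant that have negative leading coefficient $a_Q$ and satisfy $Q(x)>0$. The result hardly depends on $x$:

\begin{thm}[Zagier]\label{Zagier}
Let $D>0$ be a non-square discriminant and $k\geq2$ an even integer. The function
\begin{equation}\label{AkD}
A_{k,D}(x)=\sum_{\substack{\mathrm{disc}(Q)=D\\ a_Q<0<Q(x)}}Q(x)^{k-1}
\end{equation}
is a constant plus a multiple of the even part of the Eichler integral of the cusp form $f_{k,D}(z)=\sum_{\mathrm{disc}(Q)=D}Q(z)^{-k}$. In particular it is constant for $k=2$ and $k=4$.
\end{thm}

This contains the formula of Kohnen and Zagier \cite{KZ84} for the even periods of $f_{k,D}$. Bengoechea \cite{B} described the terms of \eqref{AkD} by the continued fraction of $x$ and proved that the sum converges exponentially for every integer $k\geq2$; see also Jameson \cite{J}. There is a version for binary Hermitian forms \cite{Ka}, which is still quadratic.

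The last section of \cite{B} asks for a similar construction with quartic polynomials. The direct imitation of \eqref{AkD} diverges. Two remedies are discussed there, keeping finitely many forms of the class or imposing further inequalities on the coefficients, and neither is made to work.

We will solve this problem in every degree by changing the summand. For real numbers $t_1,\dots,t_n$, not all equal, the \textit{B-spline} $M(x\,|\,t_1,\dots,t_n)$ of Curry and Schoenberg \cite{CS} is the probability density of $\sum\lambda_it_i$, where $(\lambda_i)$ is uniformly distributed on the simplex $\lambda_i\geq0$, $\sum\lambda_i=1$. It is piecewise polynomial of degree at most $n-2$. If the $t_i$ are the roots of a polynomial $\Phi$, listed with multiplicity, we write $M_\Phi$ for it. When $Q$ is quadratic, $k$ is even and $x$ lies between the roots,
\begin{equation}\label{beta}
\frac{M_{Q^k}(x)}{a_Q^k}=\frac{(2k-1)!}{(k-1)!^2}\,D^{1/2-k}\,|Q(x)|^{k-1}.
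\end{equation}
It is the left hand side that generalizes. Put $\Gamma=\mathrm{PSL}(2,\Z)$, and let $S_n$ be the space of cusp forms of weight $n$ for $\Gamma$.

\begin{thm}\label{main}
Let $F$ be an integral binary form of degree $d\geq3$ such that $F(z)=F(z,1)$ has $d$ distinct real irrational roots. Let $k\geq1$ be such that $n=dk$ is even. Write $G=F|\gamma$ for the transform of $F$ by $\gamma\in\Gamma$. Then
$$
A_{k,F}(x):=\sum_{\gamma\in\Gamma}\frac{M_{G^k}(x)}{a_G^k}
$$
converges absolutely for every $x\in\R$, the series $f_{k,F}(z):=\sum_{\gamma\in\Gamma}G(z)^{-k}$ belongs to $S_n$, and
\begin{equation}\label{identity}
A_{k,F}(x)=\frac12\sum_{\gcd(p,q)=1}\frac1{F(p,q)^k}\;-\;\frac{n-1}{\pi}\,\im\int_x^{i\infty}f_{k,F}(z)(z-x)^{n-2}\,dz.
\end{equation}
In particular $A_{k,F}$ is constant if $dk\in\{4,6,8,10,14\}$.
\end{thm}

Thus a real-rooted quartic without rational roots gives constant sums for $k=1$ and $k=2$. A cubic gives one for $k=2$, and all its terms are non-negative. As an example take $F=X^4-3X^2+1$, $k=1$ and $x=0$. The first terms are the following, where the middle column counts the $\gamma$ with $F|\gamma=G(\pm X)$.
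\begin{center}
\begin{tabular}{c|c|r}
$G$ & multiplicity & $M_G(0)/a_G$\\ \hline
$[1,0,-3,0,1]$ & 2 & $0.670820$\\
$[1,4,3,-2,-1]$ & 4 & $0.158359$\\
$[-1,2,3,-4,1]$ & 4 & $-0.414590$\\
$[5,0,-9,-6,-1]$ & 4 & $0.158359$\\
$[-1,6,-9,0,5]$ & 4 & $-0.060488$\\
$[5,20,21,-4,-11]$ & 4 & $0.023104$\\
$[-11,4,21,-20,5]$ & 4 & $-0.060488$\\ \hline
Whole series: & & $0.600000$
\end{tabular}
\end{center}
The sum is $3/5$ at every real $x$ (Remark \ref{example}). Unlike \eqref{AkD}, it has infinitely many terms even at rational points. In general its convergence is a Diophantine property of the roots of $F$, for which Thue's theorem suffices and Liouville's inequality does not.

In the second section we attach a sum of this kind to any compactly supported piecewise polynomial function of degree at most $n-2$ with irrational breakpoints. In the third section we give a necessary and sufficient condition for absolute convergence, and we evaluate the sum by continued fractions (Theorem \ref{convergence}). For algebraic breakpoints the sum converges absolutely exactly when the function is of class $C^{n/2-1}$ or is a summand of Zagier's type (Corollary \ref{classification}).

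In the fourth section we prove \eqref{identity} and study which cusp forms occur. For fixed $d$ and $k$, the form $f_{k,F}$ involves every Hecke eigenform for $100\%$ of the $F$, so the list of weights in Theorem \ref{main} is complete. Moreover the $F$ defining any one totally real field already give a spanning set of $S_n$ (Theorem \ref{generic}). If real coefficients are allowed, no linear combinations are needed: every element of $S_n$ equals $f_{1,\Phi}$ for a single real-rooted form $\Phi$ of degree $n$ (Theorem \ref{universal}). The last section returns to the forms with two real roots considered in \cite{B}.

Several of our tools are classical. Series $\sum\varphi|\gamma$ with $\varphi$ rational go back to Poincar\'e, and their duality with Eichler integrals was developed by Bers \cite{Be}; Proposition \ref{Petersson} is a formula of that type. Kra \cite{Kr} used this duality to study vanishing and spanning when the poles are fixed points of the group. For $\Gamma$ the real fixed points are rational or quadratic, and Corollary \ref{quadratic} belongs to that circle of ideas. Summing along the convergents of $x$ is Manin's method \cite{M}, applied to real $x$ in \cite{B}. To our knowledge the spline identity, the convergence criterion and Theorems \ref{generic} and \ref{universal} are new.

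\section{Splines and rational functions}

In this section we encode piecewise polynomial functions by rational functions, on which the action of $\Gamma$ is easier to see. Throughout, $n\geq4$ is even and $e(z)=e^{2\pi iz}$. We write
$$
\gamma=\begin{pmatrix}p&r\\ q&s\end{pmatrix},\qquad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad U=TS,
$$
and $(h|_\kappa\gamma)(z)=(qz+s)^{-\kappa}h(\gamma z)$.

Let $V$ be the space of real polynomials of degree at most $n-2$, with the action $|_{2-n}$. For $P\in V$ we put $P(u,v)=v^{n-2}P(u/v)$, and $\|P\|$ is the sum of the absolute values of the coefficients. Note that $\|P|S\|=\|P\|$.

Let $\Rn$ be the space of $\varphi\in\R(z)$ with $\varphi(z)=O(z^{-n})$ at infinity whose poles are all real, irrational and of order at most $n-1$. It is stable under $|_n$, because $\gamma\infty$ is never a pole. If $t$ is a pole of $\varphi$, then $\gamma^{-1}t$ is a pole of $\varphi|\gamma$ of the same order. We put $a(\varphi)=\lim_{z\to\infty}z^n\varphi(z)$. If $\varphi=1/\Phi$ for a form $\Phi$ of degree $n$, then
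\begin{equation}\label{leading}
\varphi|\gamma=1/(\Phi|\gamma),\qquad a(\varphi|\gamma)=1/\Phi(p,q).
\end{equation}

Suppose $\varphi\in\Rn$ has a pole of order $m$ at $t$, with principal part $\sum_{j=1}^mc_{t,j}(z-t)^{-j}$. We define $R_{\varphi,t}\in V$ by
\begin{equation}\label{R}
\begin{split}
R_{\varphi,t}(X)&=(n-1)\Res_{z=t}\varphi(z)(z-X)^{n-2}\\
&=(n-1)\sum_{j=1}^m\binom{n-2}{j-1}c_{t,j}\,(t-X)^{n-1-j}.
\end{split}
\end{equation}
It vanishes at $t$ to order exactly $n-1-m$. We have
\begin{equation}\label{covariance}
\sum_tR_{\varphi,t}=0,\qquad R_{\varphi|\gamma,\,\gamma^{-1}t}=R_{\varphi,t}|\gamma.
\end{equation}
The first equality holds because $\varphi(z)(z-X)^{n-2}=O(z^{-2})$. The second is the change of variable $z\mapsto\gamma z$, together with $z-X=(\gamma z-\gamma X)(qz+s)(qX+s)$. The \textit{spline} of $\varphi$ is
$$
B_\varphi(x)=\sum_{t>x}R_{\varphi,t}(x)\qquad(x\in\R).
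$$

\begin{lem}\label{splines}
\begin{enumerate}[(i)]
\item The map $\varphi\mapsto B_\varphi$ is a bijection from $\Rn$ onto the space of real, compactly supported, right continuous, piecewise polynomial functions of degree at most $n-2$ with finitely many breakpoints, all irrational. The function $B_\varphi$ is of class $C^{n/2-1}$ if and only if all poles of $\varphi$ have order less than $n/2$.
\item For every entire function $h$,
\begin{equation}\label{Peano}
\int_\R B_\varphi(x)\,h^{(n-1)}(x)\,dx=(n-1)!\sum_t\Res_{z=t}\varphi(z)h(z).
\end{equation}
\item If $\Phi$ has degree $n$ and $1/\Phi\in\Rn$, then $B_{1/\Phi}=M_\Phi/a_\Phi$.
\end{enumerate}
\end{lem}

\pf (i) The support is compact by \eqref{covariance}, and the polynomial piece to the left of $t$ minus the piece to the right is $R_{\varphi,t}$. This gives the statement on smoothness. By \eqref{R}, the principal parts of order at most $n-1$ at $t$ correspond bijectively to the elements of $V$. So the jumps of a given piecewise polynomial function determine principal parts; let $\varphi$ be their sum. If the support is compact, the jumps add up to zero. This says that $\sum_t\Res_t z^j\varphi(z)=0$ for $0\leq j\leq n-2$, that is, $\varphi(z)=O(z^{-n})$.

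(ii) Take $x_0$ to the left of all poles. Up to a polynomial of degree at most $n-2$, which contributes nothing to either side,
$$
h(z)=\frac1{(n-2)!}\int_{x_0}^z(z-x)^{n-2}h^{(n-1)}(x)\,dx.
$$
In the residue at $t$ we may replace the upper limit $z$ by $t$, since the difference is $O((z-t)^{n-1})$. Hence $(n-1)!\Res_t\varphi h=\int_{x_0}^tR_{\varphi,t}(x)h^{(n-1)}(x)\,dx$. Now sum over $t$.

(iii) The sum of the residues of $a_\Phi h/\Phi$ is the divided difference of $h$ at the roots of $\Phi$. By the Hermite--Genocchi formula it equals $\frac1{(n-1)!}\int M_\Phi\,h^{(n-1)}$. Comparing with \eqref{Peano} for exponentials $h$, we see that $B_{1/\Phi}$ and $M_\Phi/a_\Phi$ have the same Fourier transform.
\fin

For $x\in\R$ put $H_\varphi(x)=\sum_{t>x}R_{\varphi,t}\in V$, and put $H_\varphi(\infty)=0$. For $x,y\in\mathbb{P}^1(\R)$ we define
$$
\varphi\{x,y\}=H_\varphi(x)-H_\varphi(y).
$$
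By \eqref{covariance}, this is the sum of the $R_{\varphi,t}$ over the poles in the positively oriented arc $(x,y]$ of $\mathbb{P}^1(\R)$. Therefore
\begin{equation}\label{symbol}
(\varphi|\gamma)\{x,y\}=\varphi\{\gamma x,\gamma y\}|\gamma,\qquad B_\varphi(x)=\varphi\{x,\infty\}(x).
\end{equation}
In particular $B_{\varphi|\gamma}$ is obtained from $B_\varphi|_{2-n}\gamma$ by subtracting the one polynomial that makes the support compact. We call the functions $B_{\varphi|\gamma}$ the \textit{transforms} of $B_\varphi$. The object of this paper is their sum
\begin{equation}\label{A}
A_\varphi(x)=\sum_{\gamma\in\Gamma}B_{\varphi|\gamma}(x).
\end{equation}
By Lemma \ref{splines}, $A_{k,F}=A_\varphi$ for $\varphi=F^{-k}$. Each transform appears finitely often in \eqref{A}, except in Zagier's case:

\begin{lem}\label{stabilizer}
If $0\neq\varphi\in\Rn$ has infinite stabilizer in $\Gamma$, then $\varphi$ is a multiple of $Q^{-n/2}$ for an integral quadratic polynomial $Q$ of positive non-square discriminant.
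\end{lem}

\pf The stabilizer contains an element of infinite order, and a non-trivial power $\gamma$ of it fixes every pole. As the poles are irrational, $\gamma$ is hyperbolic, so it preserves such a $Q$. The rational function $\varphi Q^{n/2}$ is invariant under $z\mapsto\gamma z$, hence constant.
\fin

\section{Continued fractions: convergence of the sums}

For a real number $x=[b_0,b_1,\dots]$ we denote by $p_i/q_i$ the convergents, with $(p_{-1},q_{-1})=(1,0)$. As in \cite{B} we put
$$
\delta_i=(-1)^i(p_{i-1}-q_{i-1}x)\geq0.
$$
We will use the standard facts
$$
\delta_i=b_{i+1}\delta_{i+1}+\delta_{i+2},\qquad \delta_{i+1}<\delta_i,\qquad \frac1{2q_i}\leq\delta_i\leq\frac1{q_i},
$$
$$
b_{i+1}q_i\leq q_{i+1}\leq(b_{i+1}+1)q_i,\qquad q_{i+2}\geq2q_i\qquad(i\geq0).
$$
If $x=p_I/q_I$ is rational, then $\delta_{I+1}=0$ and sums over $i$ stop at $i=I$.

We say that $\varphi\in\Rn$ is \textit{admissible} if for every pole $t$, of order $m$, the denominators of the convergents of $t$ satisfy
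\begin{equation}\label{admissible}
\sum_{i\geq0}\frac{q_{i+1}^{\,m}}{q_i^{\,n-m}}<\infty.
\end{equation}
This forces $m<n/2$. Conversely, if $t$ is algebraic, Roth's theorem \cite{R} gives $q_{i+1}=O(q_i^{1+\epsilon})$ for every $\epsilon>0$. So for algebraic $t$, condition \eqref{admissible} is equivalent to $m<n/2$, and the terms then decrease exponentially.

In particular $F^{-k}$ is admissible for $F$ as in Theorem \ref{main}. Here the series is $\sum(q_{i+1}/q_i^{d-1})^k$. Liouville's inequality only shows that its terms are bounded, whereas Thue's bound $q_{i+1}=O(q_i^{d/2+\epsilon})$ already gives convergence.

The map $\gamma\mapsto(\gamma0,\gamma\infty)$ identifies $\Gamma$ with the set of oriented edges of the Farey tessellation, and $\gamma S$ corresponds to the opposite orientation. Let $\Gamma^+$ be the set of elements with non-negative entries. The edges with both ends in $[0,+\infty]$ bound the intervals $I_\gamma=(r/s,p/q)$, $\gamma\in\Gamma^+$. A positive irrational $t$ lies in finitely many unbounded $I_\gamma$. The bounded ones that contain it have endpoints
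\begin{equation}\label{fan}
\frac{p_i}{q_i}\quad\mbox{and}\quad\frac{p_{i-1}+jp_i}{q_{i-1}+jq_i}\qquad(i\geq0,\ 1\leq j\leq b_{i+1}),
\end{equation}
formed with the continued fraction of $t$.

In the quadratic case the period polynomial is a finite sum over the simple forms, those with a root on each side of $0$. The next proposition gives its replacement. Since $\varphi$ and $\varphi|T^j$ have the same transforms, we may assume that all poles are positive.

\begin{prop}\label{simple}
If $\varphi$ is admissible, then $N(\varphi):=\sum_{\gamma\in\Gamma}\|(\varphi|\gamma)\{0,\infty\}\|$ is finite. If all poles are positive, the polynomial $P_\varphi:=\sum_{\gamma\in\Gamma}(\varphi|\gamma)\{0,\infty\}$ is given by
\begin{equation}\label{P}
P_\varphi=\sum_t\ \sum_{\substack{\gamma\in\Gamma^+\\ t\in I_\gamma}}R_{\varphi,t}|\gamma\,|(1-S).
\end{equation}
For a pole of order $m$, the terms with a given index $i$ in \eqref{fan} have total norm $O(q_{i+1}^m/q_i^{n-m})$.
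\end{prop}

\pf An edge with both ends in $[-\infty,0]$ does not separate the poles, so it contributes zero. For $\gamma\in\Gamma^+$, \eqref{symbol} gives
\begin{equation}\label{edge}
(\varphi|\gamma)\{0,\infty\}=\sum_{t\in I_\gamma}R_{\varphi,t}|\gamma,\qquad(\varphi|\gamma S)\{0,\infty\}=-\sum_{t\in I_\gamma}R_{\varphi,t}|\gamma S.
\end{equation}
So everything follows from the last assertion. By \eqref{R}, $R_{\varphi,t}|\gamma$ is a fixed linear combination of the polynomials
$$
\big((p-tq)X+(r-ts)\big)^{n-1-l}(qX+s)^{l-1}\qquad(1\leq l\leq m).
$$
Both endpoints $u/v$ in \eqref{fan} satisfy $|u-tv|\leq\delta_i\leq1/q_i$ and $v\leq q_{i+1}$. Hence $\|R_{\varphi,t}|\gamma\|=O(q_i^{m+1-n}q_{i+1}^{m-1})$, and there are $b_{i+1}\leq q_{i+1}/q_i$ values of $j$.
\fin

\begin{thm}\label{convergence}
For $\varphi\in\Rn$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\varphi$ is admissible;
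\item the sum \eqref{A} converges absolutely and locally uniformly on $\R$;
\item the sum \eqref{A} converges absolutely at $x=0$.
\end{enumerate}
In that case $A_\varphi$ is continuous, has period $1$, and satisfies
\begin{equation}\label{CF}
A_\varphi(x)=\sum_{i\geq0}P_\varphi\big((-1)^i\delta_{i+1},\,\delta_i\big)\qquad(x\in\R),
\end{equation}
where the $\delta_i$ are those of $x$. This series converges exponentially, uniformly in $x$.
\end{thm}

\pf Assume (i) and fix $x$. For $i\geq0$ put
$$
g_i=\begin{pmatrix}(-1)^ip_{i-1}&p_i\\(-1)^iq_{i-1}&q_i\end{pmatrix}\in\Gamma,\qquad\mbox{so that}\qquad g_i^{-1}\begin{pmatrix}x\\1\end{pmatrix}=\begin{pmatrix}(-1)^i\delta_{i+1}\\ \delta_i\end{pmatrix}.
$$
Let $\psi=\varphi|\gamma$. If $x$ is irrational and $I$ is large, $H_\psi(p_I/q_I)$ differs from $H_\psi(x)$ at most by the term $R_{\psi,x}$, which can occur only when $x$ is a pole. That term vanishes at $x$ because $m<n/2$. If $x$ is rational, it is its own last convergent. In both cases we can telescope, and \eqref{symbol} gives
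\begin{equation}\label{telescope}
\begin{split}
B_\psi(x)&=\sum_{i\geq0}\psi\Big\{\frac{p_i}{q_i},\frac{p_{i-1}}{q_{i-1}}\Big\}(x)\\
&=\sum_{i\geq0}(\varphi|\gamma g_i)\{0,\infty\}\big((-1)^i\delta_{i+1},\delta_i\big).
\end{split}
\end{equation}
The $i$-th term is at most $\|(\varphi|\gamma g_i)\{0,\infty\}\|\,q_i^{2-n}$ in absolute value. So the double series over $\gamma$ and $i$ is dominated by $N(\varphi)\sum_iq_i^{2-n}$, which is bounded independently of $x$. Summing first over $\gamma$ gives \eqref{CF}.

For any $C\geq1$, the indices with $q_i>C$ contribute $O(C^{2-n})$ to the dominating series. For $x$ in a compact set, the matrices $g_i$ with $q_i\leq C$ belong to a finite set, and for each of them the sum over $\gamma$ converges. Hence the convergence is locally uniform, which is (ii). Each $B_{\varphi|\gamma}$ is continuous, so $A_\varphi$ is too. It is periodic because $B_{\psi|T}(x)=B_\psi(x+1)$.

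Clearly (ii) implies (iii). Now assume (iii), with all poles positive, and let $t$ be a pole of order $m$. For $i$ large, the intervals \eqref{fan} contain no other pole. By \eqref{edge}, such an interval $I_\gamma$ gives the two terms
$$
B_{\varphi|\gamma}(0)=R_{\varphi,t}(r,s),\qquad B_{\varphi|\gamma S}(0)=-R_{\varphi,t}(p,q).
$$
Since $R_{\varphi,t}$ vanishes at $t$ to order exactly $n-1-m$, each endpoint $u/v$ gives a term of size $\gg|u-tv|^{n-1-m}v^{m-1}$. Put $b=b_{i+1}$.

If $b\geq3$, there are at least $b/6\geq q_{i+1}/(12q_i)$ integers $j$ in $[b/3,2b/3]$. For each of them the second endpoint in \eqref{fan} satisfies
$$
|u-tv|\geq(b-j)\delta_{i+1}\geq\frac1{12q_i},\qquad v\geq jq_i\geq\frac{q_{i+1}}6.
$$
If $b\leq2$, then $q_{i+1}\leq3q_i$, and the first endpoint satisfies $|u-tv|\geq1/(6q_i)$ and $v\geq q_{i+1}/3$. In both cases the intervals with index $i$ contribute $\gg q_{i+1}^m/q_i^{n-m}$ to $\sum_\gamma|B_{\varphi|\gamma}(0)|$. This proves (i).
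\fin

\begin{coro}\label{classification}
Let $B$ be a function as in Lemma \ref{splines} (i) whose breakpoints are algebraic. The sum of the distinct transforms of $B$ converges absolutely on $\R$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $B$ is of class $C^{n/2-1}$;
\item $B$ is a multiple of $Q^{n/2-1}$ between the roots of an integral quadratic polynomial $Q$, and zero elsewhere.
\end{enumerate}
\end{coro}

\pf Write $B=B_\varphi$; we may assume $\varphi\neq0$. If the stabilizer of $\varphi$ is finite, then by Theorem \ref{convergence} and Roth's theorem the sum converges absolutely if and only if all poles have order less than $n/2$. This is (i).

By Lemma \ref{stabilizer} and Pell's equation, the stabilizer is infinite exactly when $\varphi$ is a multiple of some $Q^{-n/2}$. This is (ii), by \eqref{beta}, which holds up to the sign of $a_Q$ when $k$ is odd. The sum is then dominated by a multiple of \eqref{AkD} with $k=n/2$, which converges by \cite{B}.
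\fin

\begin{coro}\label{quadratic}
If $\varphi$ is admissible and all its poles are quadratic, then $P_\varphi$ has coefficients in the field generated by the poles and the coefficients of $\varphi$.
\end{coro}

\pf The continued fraction of a pole $t$ is eventually periodic. Hence, apart from finitely many, the $\gamma\in\Gamma^+$ with $t\in I_\gamma$ are the $h^j\gamma'$ with $j\geq0$, where $\gamma'$ runs over a finite set and $h\in\Gamma$ is hyperbolic with attracting fixed point $t$. Let $t'$ be the conjugate of $t$. The polynomial $R_{\varphi,t}$ is a combination of the $(X-t)^l(X-t')^{n-2-l}$ with $l\geq n/2$. These are eigenvectors of $h$ with eigenvalues $\lambda^{2l-n+2}$, where $\lambda\in\Q(t)$ and $|\lambda|<1$. So \eqref{P} is a finite combination of geometric series.
\fin

\section{Splines and modular forms}

For $f=\sum_{\nu\geq1}c(\nu)e(\nu z)\in S_n$ and $x\in\R$, the Eichler integral of $f$ is
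\begin{equation}\label{Eichler}
E_f(x)=\int_x^{i\infty}f(z)(z-x)^{n-2}\,dz=(n-2)!\sum_{\nu\geq1}\frac{c(\nu)}{(-2\pi i\nu)^{n-1}}\,e(\nu x),
\end{equation}
and the period polynomial is $r_f=E_f|(1-S)=\int_0^{i\infty}f(z)(z-X)^{n-2}dz$. Hecke's estimate $\sum_{\nu\leq X}|c(\nu)|^2=O(X^n)$ gives
\begin{equation}\label{Hecke}
\sum_{\nu\geq1}|c(\nu)|\,\nu^{-n/2-1}<\infty.
\end{equation}
So $\tilde f(z):=\sum c(\nu)\nu^{1-n}e(\nu z)$ has bounded continuous derivatives up to order $n/2-2$ on $\HH\cup\R$, where $\HH$ is the upper half-plane.

Let $\Gamma_\infty$ be the group generated by $T$. For admissible $\varphi$ we define
$$
f_\varphi=\sum_{\gamma\in\Gamma}\varphi|_n\gamma,\qquad Z(\varphi)=\sum_{\gamma\in\Gamma/\Gamma_\infty}a(\varphi|\gamma),\qquad\rho_\varphi(\nu)=\sum_t\Res_{z=t}\varphi(z)e(\nu z).
$$

\begin{thm}\label{modular}
If $\varphi$ is admissible, then $f_\varphi\in S_n$, the series $Z(\varphi)$ converges absolutely, and
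$$
A_\varphi(x)=Z(\varphi)-\frac{n-1}{\pi}\,\im E_{f_\varphi}(x)\qquad(x\in\R).
$$
In particular $A_\varphi$ is constant if and only if $f_\varphi=0$.
\end{thm}

By \eqref{leading}, Theorem \ref{main} is the case $\varphi=F^{-k}$ of Theorems \ref{convergence} and \ref{modular}.

\medskip
\pf The poles have order less than $n/2$, so $\int_\HH|\varphi|\,y^{n/2-2}\,dx\,dy$ is finite. By unfolding and the mean value inequality, the series $f_\varphi$ converges absolutely and locally uniformly on $\HH$. Its sum is holomorphic of weight $n$, with Fourier coefficients
$$
c(\nu)=\sum_{\gamma\in\Gamma/\Gamma_\infty}\int_{\R+i}(\varphi|\gamma)(z)\,e(-\nu z)\,dz.
$$
For $\nu\leq0$ we close the contour upwards and get $c(\nu)=0$. Hence $f_\varphi$ is a cusp form. For $\nu\geq1$ we close it downwards and get
\begin{equation}\label{coefficients}
c(\nu)=-2\pi i\sum_{\gamma\in\Gamma/\Gamma_\infty}\rho_{\varphi|\gamma}(-\nu).
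\end{equation}

By Theorem \ref{convergence},
$$
\sum_{\gamma\in\Gamma/\Gamma_\infty}\int_\R|B_{\varphi|\gamma}(x)|\,dx=\int_0^1\sum_{\gamma\in\Gamma}|B_{\varphi|\gamma}(x)|\,dx<\infty.
$$
So the $\nu$-th Fourier coefficient of $A_\varphi$ is the absolutely convergent sum over $\Gamma/\Gamma_\infty$ of the integrals $\int_\R B_{\varphi|\gamma}(x)e(-\nu x)\,dx$. For $\nu=0$, formula \eqref{Peano} with $h=z^{n-1}$ shows that the integral is $a(\varphi|\gamma)$, so the constant term is $Z(\varphi)$. For $\nu\geq1$, formula \eqref{Peano} with $h=e(-\nu z)$ shows that it is $(n-1)!\,(-2\pi i\nu)^{1-n}\rho_{\varphi|\gamma}(-\nu)$.

By \eqref{coefficients} and \eqref{Eichler}, $A_\varphi$ and $-\frac{n-1}{2\pi i}E_{f_\varphi}$ therefore have the same Fourier coefficients for $\nu\geq1$. As $A_\varphi$ is real and continuous, it equals $Z(\varphi)$ plus twice the real part of $-\frac{n-1}{2\pi i}E_{f_\varphi}$.
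\fin

We deduce the analogue in every degree of the period formula of Kohnen and Zagier. The imaginary part of a polynomial is taken coefficient by coefficient.

\begin{coro}\label{periods}
If $\varphi$ is admissible, then
$$
P_\varphi=A_\varphi|_{2-n}(1-S)=Z(\varphi)\,(1-X^{n-2})-\frac{n-1}{\pi}\,\im r_{f_\varphi}.
$$
\end{coro}

\pf By \eqref{symbol}, $B_\psi|S-B_{\psi|S}=\psi\{0,\infty\}|S=-(\psi|S)\{0,\infty\}$. Summing over $\psi=\varphi|\gamma$ gives the first equality. The second follows from Theorem \ref{modular}.
\fin

Replacing $\varphi(z)$ by $\varphi(-z)$ replaces $A_\varphi(x)$ by $A_\varphi(-x)$. So a sum over a $\mathrm{PGL}(2,\Z)$-class, as in \cite{B}, gives the even parts of these formulas.

\begin{rem}\label{example}
Let $F=X^4-3X^2+1$ and $\varphi=1/F$. The poles are $\pm\omega^{\pm1}$ with $\omega=(1+\sqrt5)/2$, and $R_{\varphi,t}(u,v)=3(u-tv)^2/F'(t)$. We compute $A_\varphi(0)$ by taking the two orientations of each Farey edge together. The edge joining $0$ and $\infty$ contributes $3/\sqrt5$. Every other edge that separates the poles cuts off exactly one of them. The numbers $|u-tv|$ at its ends are powers of $\omega$, and the $j$-th edge on the way to any of the four poles contributes $\frac3{2\sqrt5}(-\omega^{-2})^j$. Since $S_4=0$, for every $x$ we have
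$$
A_{1,F}(x)=\frac3{\sqrt5}\Big(1+2\sum_{j\geq1}(-\omega^{-2})^j\Big)=\frac35.
$$
Multiplying by $2\zeta(4)$, we find that the sum of $(p^4-3p^2q^2+q^4)^{-1}$ over all non-zero $(p,q)\in\Z^2$ is $\pi^4/75$. Evaluations of this kind at quadratic irrationals go back to Lerch's work on cotangent series.
\end{rem}

To see which cusp forms occur, we use the Petersson product $\langle g,f\rangle=\int_{\Gamma\backslash\HH}g\bar f\,y^{n-2}dx\,dy$. For $g\in S_n$ put
\begin{equation}\label{L}
L_\varphi(g)=\sum_t\sum_jc_{t,j}\,\frac{\tilde g^{(j-1)}(t)}{(j-1)!},
\end{equation}
the formal sum of the residues of $\varphi\tilde g$. This makes sense for any rational function whose poles lie in $\HH\cup\R$ and have order less than $n/2$.

\begin{prop}\label{Petersson}
If $\varphi$ is admissible and $g\in S_n$, then
$$
\langle g,f_\varphi\rangle=\frac{2\pi i\,(n-2)!}{(4\pi)^{n-1}}\,L_\varphi(g).
$$
\end{prop}

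\pf Since $|g|y^{n/2}$ is bounded, we can unfold the product to $\int_\HH g\bar\varphi\,y^{n-2}dx\,dy$. Write $g=\sum b(\nu)e(\nu z)$. The residue theorem gives
$$
\int_\R\varphi(x+iy)e(-\nu x)\,dx=-2\pi i\,e^{-2\pi\nu y}\rho_\varphi(-\nu)\qquad(\nu\geq1),
$$
and the complex conjugate of $\rho_\varphi(-\nu)$ is $\rho_\varphi(\nu)$. So the integral of $g\bar\varphi$ over $x$ is $2\pi i\sum b(\nu)\rho_\varphi(\nu)e^{-4\pi\nu y}$. As $\rho_\varphi(\nu)=O(\nu^{n/2-2})$, we may integrate over $y$ term by term, by \eqref{Hecke}. Finally $\sum b(\nu)\nu^{1-n}\rho_\varphi(\nu)=L_\varphi(g)$.
\fin

\begin{thm}\label{generic}
Fix $d\geq3$ and $k\geq1$ such that $n=dk$ is even and $S_n\neq0$.
\begin{enumerate}[(i)]
\item Order the forms $F$ of Theorem \ref{main} by the largest absolute value of their coefficients. For $100\%$ of them, $f_{k,F}$ is orthogonal to no Hecke eigenform of $S_n$. For these $F$, the function $A_{k,F}$ is not constant.
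\item Let $K$ be a totally real field of degree $d$. The forms $f_{k,F}$, with $F$ irreducible of degree $d$ and having a root in $K$, span $S_n$.
\end{enumerate}
\end{thm}

\pf Let $\Omega\subset\R^{d+1}$ be the open cone of polynomials of degree $d$ with distinct real roots, and fix $0\neq g\in S_n$. The function $F\mapsto L_{F^{-k}}(g)$ is continuous and homogeneous on $\Omega$. We claim that its zero set $\mathcal Z$ has measure zero.

Fix distinct real numbers $t_2,\dots,t_d$ and put $G(z)=\prod_{j\geq2}(z-t_j)$. For $t\in\HH\cup\R$ different from the $t_j$, let $\ell(t)$ be the value of \eqref{L} at $\varphi=(z-t)^{-k}G(z)^{-k}$. Then
$$
\ell(t)=\frac1{(k-1)!}\Big(\frac{\tilde g}{G^k}\Big)^{(k-1)}(t)+\beta(t),
$$
where $\beta$ is a linear combination of the functions $(t-t_j)^{-l}$ with $k\leq l\leq2k-1$. The function $\ell(t)\big(G(t)/(t+i)^{d-1}\big)^{2k}$ is bounded and holomorphic on $\HH$, and continuous up to $\R$.

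Suppose that $\ell$ vanishes on a subset of $\R$ of positive measure. By the uniqueness theorem of F. and M. Riesz, it vanishes identically. Its first term decreases exponentially as $t\to i\infty$, so the rational function $\beta$ is zero. Then $\tilde g/G^k$ is a polynomial which tends to $0$, and hence $g=0$. This is a contradiction, and the claim follows from Fubini's theorem.

(i) The closure of $\mathcal Z$ is contained in $\mathcal Z\cup\partial\Omega$, so it is a closed cone of measure zero. It therefore contains $o(H^{d+1})$ integral points of height at most $H$. The same bound holds for the polynomials with a rational root, while $\Omega$ contains $\gg H^{d+1}$ integral points of height at most $H$. Apply this to each of the finitely many normalized eigenforms $g$, and use Proposition \ref{Petersson} and Theorem \ref{modular}.

(ii) The primitive elements of $K$ are dense in $K\otimes\R=\R^d$. So the real multiples of the forms in question are dense in $\Omega$. If $g\neq0$ were orthogonal to all these $f_{k,F}$, we would have $\mathcal Z=\Omega$.
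\fin

For a real form $\Phi$ of degree $n$ with $1/\Phi$ admissible, we keep the notation $f_{1,\Phi}=\sum_\gamma1/(\Phi|\gamma)$.

\begin{thm}\label{universal}
Let $n\geq4$ be even. For every $f\in S_n$ there is a real form $\Phi$ of degree $n$, with distinct real roots and $1/\Phi$ admissible, such that $f=f_{1,\Phi}$. Consequently
$$
\sum_{\gamma\in\Gamma}\frac{M_{\Phi|\gamma}(x)}{a_{\Phi|\gamma}}=Z(1/\Phi)-\frac{n-1}\pi\,\im E_f(x)\qquad(x\in\R).
$$
Moreover, the forms $f_{1,\Phi}$ with $\Phi$ rational, irreducible and real-rooted are dense in $S_n$.
\end{thm}

\pf We may assume $S_n\neq0$, so $n\geq12$. Let $W$ be the complex dual of $S_n$, regarded as a real vector space. Its dimension is at most $n/6$. For $\theta\in\R$ let $\varepsilon(\theta)\in W$ be the functional $g\mapsto\tilde g(\theta)$. The map $\varepsilon$ is of class $C^1$ and has period $1$. For $\Phi$ with distinct real roots $t_j$, put
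$$
\Lambda(\Phi)=L_{1/\Phi}=\sum_j\frac{\varepsilon(t_j)}{\Phi'(t_j)}\in W.
$$
By Proposition \ref{Petersson}, we must show that every $\lambda\in W$ equals $\Lambda(\Phi)$ for some $\Phi$ with $1/\Phi$ admissible. The idea is to place the roots far apart. The weights $1/\Phi'(t_j)$ then become almost independent of the positions of the roots modulo $1$.

The vectors $\varepsilon'(\theta)$, $\theta\in\R$, span $W$ over $\R$. Indeed, every real linear form on $W$ is $\lambda\mapsto\mathrm{Re}\,\lambda(g)$ for some $g$, and $\mathrm{Re}\,\tilde g'$ vanishes on $\R$ only if $g=0$. So we can choose $\theta^0_1,\dots,\theta^0_{n/2}$ such that the $\varepsilon'(\theta_j^0)$ span $W$. Put $J=\{\pm1,\dots,\pm n/2\}$ and $\theta^0_{-j}=\theta^0_j$. For $\theta\in\R^J$ near $\theta^0$ and a large integer $N$, define
$$
\Phi_{N,\theta}(z)=N^{1-n}\prod_{j\in J}(z-Nj-\theta_j).
$$
By the periodicity of $\varepsilon$,
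$$
\Lambda_N(\theta):=\Lambda(\Phi_{N,\theta})=\sum_{j\in J}\varepsilon(\theta_j)\prod_{l\neq j}\Big(j-l+\frac{\theta_j-\theta_l}N\Big)^{-1}.
$$
As $N\to\infty$, these maps converge near $\theta^0$, in the $C^1$ sense, to
$$
\Lambda_\infty(\theta)=\sum_{j\in J}w_j\,\varepsilon(\theta_j),\qquad w_j=\prod_{l\neq j}(j-l)^{-1}.
$$
We have $w_{-j}=-w_j$, so $\Lambda_\infty(\theta^0)=0$. The derivative of $\Lambda_\infty$ at $\theta^0$ is surjective. It remains so when any one coordinate is held fixed, because the coordinates $j$ and $-j$ give opposite vectors.

Hence there is an open ball $O$ around $\theta^0$ on which $\Lambda_N$ has the same two surjectivity properties for all large $N$. By the inverse function theorem, applied uniformly in $N$, we also have $0\in\Lambda_N(O)$ for large $N$. Fix such an $N$. Since a submersion is open, $\Lambda_N(O)$ is a neighbourhood of $0$.

Given $\lambda$, choose $c>0$ with $c\lambda\in\Lambda_N(O)$. The set $Y=O\cap\Lambda_N^{-1}(c\lambda)$ is a non-empty $C^1$ manifold. By the second surjectivity property, each coordinate $\theta_j$ is a submersion from $Y$ to $\R$, so it pulls back null sets to null sets. Almost every real number is irrational and satisfies $q_{i+1}\leq q_i^2$ for large $i$, which implies \eqref{admissible} with $m=1$. Thus $1/\Phi_{N,\theta}$ is admissible for almost every $\theta\in Y$. For such a $\theta$, the form $\Phi=c\,\Phi_{N,\theta}$ satisfies $\Lambda(\Phi)=\lambda$.

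The displayed identity is now Theorem \ref{modular}. The last assertion holds because $\Lambda$ is continuous and the irreducible rational forms are dense among the real ones.
\fin

\section{Remarks on the case of two real roots}

Corollary \ref{classification} applies to any integral form with at least three distinct real irrational roots, whether or not it also has non-real roots: one uses real roots only as breakpoints. The polynomials of higher degree studied in \cite{B} have exactly two real roots, and there the situation is different.

A non-zero $\varphi\in\Rn$ has at least $n$ poles counted with multiplicity. If only two of them are distinct, one has order at least $n/2$, so $\varphi$ is not admissible. Theorem \ref{convergence} and Lemma \ref{stabilizer} then give the following.

\begin{coro}
Let $w<w'$ be irrational and $0\neq P\in V$. Let $B$ equal $P$ on $[w,w')$ and $0$ elsewhere. If the sum of the distinct transforms of $B$ converges absolutely at $0$, then $w$ and $w'$ are the roots of an integral quadratic polynomial $Q$, and $P$ is a multiple of $Q^{n/2-1}$.
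\end{coro}

So no choice of polynomial on the interval between the two real roots of an irreducible quartic can work. The proposal in \cite{B} to keep only finitely many forms of the class fails too, if the same set is to serve for all exponents, as the simple forms do in degree $2$.

\begin{prop}
Let $F$ be a real form of even degree with at least three distinct complex roots, and let $\mathcal S$ be a finite subset of its $\mathrm{PGL}(2,\Z)$-class. Suppose that for every odd $k\geq1$ the polynomial $\Pi_k=\sum_{G\in\mathcal S}G^k$ satisfies the period relations $\Pi_k|(1+S)=\Pi_k|(1+U+U^2)=0$. Then $\Pi_k=0$ for every odd $k$.
\end{prop}

\pf Let $\mathcal M$ be the $\Q$-vector space generated by symbols $[G]$, for $G$ in the class of $F$ or of $-F$, with the relations $[-G]=-[G]$. The map $[G]\mapsto(G^k)_{k\ \mathrm{odd}}$ is $\Gamma$-equivariant. It is also injective: evaluate at a point where the finitely many squares $G^2$ involved take distinct non-zero values, and use a Vandermonde determinant. So $\xi=\sum_{G\in\mathcal S}[G]$ satisfies the period relations.

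The stabilizer of each pair $\{G,-G\}$ is finite, so $\mathcal M$ embeds in a direct sum of copies of $\Q[\Gamma]$. An element of $\Q[\Gamma]$ satisfying the period relations is a finitely supported antisymmetric function on the oriented Farey edges whose sum around each triangle is zero. If the support were not empty, it would contain an edge with no other edge of the support on one of its two sides. The triangle on that side would have non-zero sum. Hence $\xi=0$.
\fin

Two features of the quadratic case are not recovered here. First, Zagier's constants are values of Dirichlet $L$-functions. For $F$ irreducible of degree at least $3$ we know no closed form for the constant in \eqref{identity}, although in the weights without cusp forms it is the exponentially convergent series \eqref{P} at $X=0$. Second, the forms $f_{k,D}$ are, after normalization, the coefficients of a modular form of half-integral weight, and we do not know a generating series of this kind for the $f_{k,F}$.

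\end{document}
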